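\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\rr}{\stackrel{d}{=}}
\newcommand{\indic}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On a time shift behind the occupation time identity
for stationary excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the excursion of a stationary diffusion which straddles a fixed
time. Kozlova and Salminen proved that the times it spends above and below
its current level are jointly distributed as its age and its remaining
lifetime. We give a short proof of this theorem. Sorting the instants of
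each excursion by height preserves Lebesgue measure, and one application of
Fubini's theorem then shows that the corresponding shift of the time origin
preserves the law of the process. After this shift the age and the
remaining lifetime are equal to the original occupation times. The formulae
for the joint Laplace transform and the joint density are also proved.
\end{abstract}

\section{Introduction}\label{intro}

Identities in law between occupation times and hitting times are often
discovered by computing two Laplace transforms and finding that they agree.
This note concerns one such identity. Let $X=\{X_t:t\in\RR\}$ be a
non-negative diffusion, reflected at $0$ and in its stationary state. Put
$$
g_t:=\sup\{s\le t:X_s=0\},\qquad d_t:=\inf\{s>t:X_s=0\},
$$
$$
I^{(+)}_t:=\int_{g_t}^{d_t}\indic_{\{X_s>X_t\}}\,ds,\qquad
I^{(-)}_t:=\int_{g_t}^{d_t}\indic_{\{0<X_s\le X_t\}}\,ds.
$$
The main theorem of Kozlova and Salminen \cite{ks04} asserts that
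\begin{equation}\label{result}
(I^{(+)}_t,I^{(-)}_t)\rr(t-g_t,d_t-t),
\end{equation}
and gives the Laplace transform and the density of this law.

For reflecting Brownian motion with drift the identity goes back to
\cite{sn01}; see also \cite{ks05b}. The general proof in \cite{ks04} solves
a Feynman--Kac equation and integrates the square of the solution with the
help of Wronskian identities. The closest earlier work, and the simplest
proof known to us, is the later note \cite{ks05}, which treats general
stationary processes. There (\ref{result}) is deduced from the general
uniform sojourn law, a result on cyclically stationary processes (see
\cite{kallenberg99}).\footnote{Our account of \cite{ks05} rests on its
abstract and on recollection; its full text was not at hand.} On that route
one conditions on the length $v$ of the excursion. The Palm theory of
stationary excursions \cite{pitman87} shows that the age is uniform on
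$(0,v)$ and that the excursion, wrapped around a circle, is stationary. The
sojourn law then shows that $I^{(+)}_t$ is uniform on $(0,v)$ too.

We obtain (\ref{result}) without finding the distribution of either side.
The random time
$$
T:=g_0+I^{(+)}_0
$$
cuts the interval $(g_0,d_0)$ into two pieces of lengths $I^{(+)}_0$ and
$I^{(-)}_0$. It is therefore enough to show that $X$ seen from $T$ has the
same law as $X$ seen from $0$, and this takes one elementary lemma and one
use of Fubini's theorem. No Palm measure, conditioning on the length, cyclic
stationarity or sojourn law is needed. The conclusion is also stronger than
(\ref{result}): the identity in law becomes an almost sure equality between
functionals of $X$ and of a shifted copy of $X$.

Both tools are classical, and both are proved below in the form needed.
Lemma \ref{sort} is the probability integral transform, which also underlies
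the sojourn law; the map in it is the one used by Ryff \cite{ryff70} for
decreasing rearrangements. That a shift-covariant map preserving Lebesgue
measure yields a law-preserving shift is due to Geman and Horowitz
\cite{gh75} and Mecke \cite{mecke75}; see also
\cite[Proposition 4.5 and Remark 4.6]{lt09}. Our contribution is the
observation, which we have not seen elsewhere, that these two facts combine
to give (\ref{result}) at once.

Section \ref{prel} fixes the setting. In Section \ref{ends} we compute the
law of $(-g_0,d_0)$; this is needed only for the explicit formulae. The
identity itself is proved in Section \ref{identity}, for all boundary
behaviours at the right end point together. Section \ref{remarks} contains
remarks on null recurrence and on bridges, and Section \ref{example} an
example.

\section{The excursion straddling a fixed time}\label{results}

\subsection{Preliminaries}\label{prel}

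The assumptions are those of \cite{ks04}. We are given a recurrent
conservative diffusion on $I=[0,b]$, $b<\infty$, or $I=[0,b)$,
$b\le\infty$. The point $0$ is reflecting, while $b$ is reflecting, natural
or entrance-not-exit. The generator is $\frac{d}{dm}\frac{d}{dS}$, where
$m(dx)$ and $S(dx)$ have positive continuous densities and
$M:=m(I)<\infty$. We take $S(0)=0$.

Write $\pr_x$ for the law of the diffusion started at $x$, and $H_0$ for
its hitting time of $0$. Let $p$ and $\widehat p$ be the transition
densities, with respect to $m$, of the diffusion and of the diffusion killed
at $H_0$. Set $G_\alpha(x,y):=\int_0^\infty e^{-\alpha v}p(v;x,y)\,dv$ for
$\alpha>0$. The process $X=\{X_t:t\in\RR\}$ is the stationary Markov process
with continuous paths, transition density $p$ and marginal law $m/M$. Given
$X_0=x$, the processes $\{X_t:t\ge0\}$ and $\{X_{-t}:t\ge0\}$ are
independent, each with law $\pr_x$.

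Since $m$ has no atoms, $X_0>0$ a.s. By recurrence the zero set of $X$ is
a.s.\ unbounded in both directions, and we work on the shift-invariant set
of paths with this property. We write $\theta_tX:=\{X_{t+s}:s\in\RR\}$ and
denote Lebesgue measure by $|\cdot|$.

For the explicit formulae we use the following textbook facts; see
\cite[Chapter 4]{im74} and \cite[Chapter II]{bs02}. The densities $p$ and
$\widehat p$ are continuous, are symmetric in the space variables, and
satisfy the Chapman--Kolmogorov equation. In particular, the resolvent
equation holds:
\begin{equation}\label{resolvent}
(\alpha-\beta)\int_I G_\alpha(x,0)G_\beta(x,0)\,m(dx)
=G_\beta(0,0)-G_\alpha(0,0).
\end{equation}
The hitting time of $0$ and the Green function of the killed diffusion
satisfy
\begin{equation}\label{hit}
\ex_x\big(e^{-\alpha H_0}\big)=\frac{G_\alpha(x,0)}{G_\alpha(0,0)},
\end{equation}
\begin{equation}\label{green}
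k_x(z):=\int_0^\infty\widehat p(v;x,z)\,dv=S(x\wedge z).
\end{equation}
Finally, the operators $\widehat P_v$ with kernels $\widehat p(v;\cdot,\cdot)$
form a strongly continuous semigroup of self-adjoint contractions on
$L^2(m)$, whose inner product we denote by $\langle\cdot,\cdot\rangle$. Thus
$\widehat P_v=e^{-vA}$ with $A\ge0$ self-adjoint. By the spectral theorem,
$v\mapsto\widehat P_v$ is smooth in operator norm for $v>0$, and its second
derivative is the bounded operator $B_v:=A^2e^{-vA}$.

\subsection{Distribution of the end points}\label{ends}

The two formulae below are from \cite{ks04}. For the first we condense the
computation given there. For the second we use (\ref{green}) in place of the
formula for the hitting time density; this also shows that the derivative in
question exists. Related formulae are obtained from Krein's spectral theory
in \cite{sv08}.

\begin{prop}\label{law}
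For $\alpha,\beta>0$, $\alpha\ne\beta$,
\begin{equation}\label{lap}
\ex\big(e^{\alpha g_0-\beta d_0}\big)=\frac1{M(\alpha-\beta)}
\left(\frac1{G_\alpha(0,0)}-\frac1{G_\beta(0,0)}\right).
\end{equation}
The pair $(-g_0,d_0)$ has the density $\nu(r+s)/M$, $r,s>0$, where
\begin{equation}\label{nu}
\nu(v):=\left(\frac{d}{dS(x)}\frac{d}{dS(y)}\,\widehat p(v;x,y)\right)
\Big|_{x,y=0+}.
\end{equation}
\end{prop}

\begin{proof}
Conditioning on $X_0$ and using (\ref{hit}), we get
$$
\ex\big(e^{\alpha g_0-\beta d_0}\big)=\frac1M\int_I
\frac{G_\alpha(x,0)\,G_\beta(x,0)}{G_\alpha(0,0)\,G_\beta(0,0)}\,m(dx),
$$
which is (\ref{lap}) by (\ref{resolvent}).

Next, by stationarity, for $r,s>0$,
$$
\pr(-g_0>r,\ d_0>s)=\pr(X\text{ has no zero in }[0,r+s])
=\frac1M\langle 1,\widehat P_{r+s}1\rangle .
$$
The right-hand side is smooth, and $-g_0,d_0\in(0,\infty)$ a.s.
Differentiating in $r$ and $s$ therefore gives the density
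$\langle1,B_{r+s}1\rangle/M$. It remains to check that
$\nu(v)=\langle1,B_v1\rangle$.

Each $k_x$ is bounded and so lies in $L^2(m)$. By (\ref{green}) and the
Chapman--Kolmogorov equation,
$$
\langle k_x,\widehat P_vk_y\rangle
=\int_0^\infty\!\!\int_0^\infty\widehat p(a+v+c;x,y)\,da\,dc
=\int_v^\infty\! du\int_u^\infty\widehat p(w;x,y)\,dw .
$$
Two differentiations in $v$ yield
$\widehat p(v;x,y)=\langle k_x,B_vk_y\rangle$. The difference quotients
$(k_{x'}-k_x)/(S(x')-S(x))$ take values in $[0,1]$ and tend to
$\indic_{(x,b)}$ $m$-a.e.\ as $x'\to x$. As $M<\infty$, they converge in
$L^2(m)$. Since $B_v$ is bounded,
$$
\frac{d}{dS(x)}\frac{d}{dS(y)}\,\widehat p(v;x,y)
=\langle\indic_{(x,b)},B_v\indic_{(y,b)}\rangle ,
$$
and this tends to $\langle1,B_v1\rangle$ as $x,y\downarrow0$.
\end{proof}

\subsection{The identity in law}\label{identity}

We sort the instants of each excursion by height, the highest first, and
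leave the zeros in place:
$$
T_t:=\begin{cases}
g_t+I^{(+)}_t,& X_t>0,\\
t,& X_t=0.
\end{cases}
$$
Since the paths are continuous, $T_t$ is jointly measurable in $t$ and the
path.

\begin{lem}\label{sort}
Almost surely, the map $t\mapsto T_t$ preserves Lebesgue measure on $\RR$.
\end{lem}

\begin{proof}
For $s\ne t$ we have $\pr(X_s=X_t)=0$, because the transition probabilities
have no atoms. By Fubini's theorem the set $\{(s,t):X_s=X_t\}$ is a.s.\ a
null set in the plane. It contains the Cartesian square of every level set
$\{s:X_s=y\}$. Hence, a.s., all level sets are null.

Fix such a path and one of its excursion intervals $J=(g,d)$. The function
$h(y):=|\{s\in J:X_s>y\}|$ is continuous and non-increasing, with
$h(0)=|J|$ and $h(\infty)=0$. For $t\in J$ we have $T_t=g+h(X_t)$. Given
$0<u<|J|$, let $y$ be the largest solution of $h(y)=u$. Then $h(x)<u$ if and
only if $x>y$, so that
\begin{equation}\label{rank}
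|\{t\in J:T_t<g+u\}|=|\{t\in J:X_t>y\}|=u .
\end{equation}
Thus $t\mapsto T_t$ carries Lebesgue measure on $J$ to itself. There are
countably many excursion intervals, and off their union the map is the
identity.
\end{proof}

We can now prove the theorem of Kozlova and Salminen, together with the
pathwise statement behind it.

\begin{thm}\label{main}
Let $T:=T_0$. Then $\theta_TX\rr X$ and, almost surely,
\begin{equation}\label{path}
(I^{(+)}_0,I^{(-)}_0)=(T-g_T,\,d_T-T).
\end{equation}
Consequently $(I^{(+)}_t,I^{(-)}_t)\rr(t-g_t,d_t-t)$ for every $t\in\RR$.
For distinct $\alpha,\beta>0$,
$$
\ex\big(e^{-\alpha I^{(+)}_t-\beta I^{(-)}_t}\big)=\frac1{M(\alpha-\beta)}
\left(\frac1{G_\alpha(0,0)}-\frac1{G_\beta(0,0)}\right),
$$
and, with $\nu$ as in $(\ref{nu})$,
$$
\pr\big(I^{(+)}_t\in dr,\ I^{(-)}_t\in ds\big)=\frac1M\,\nu(r+s)\,dr\,ds .
$$
\end{thm}

\begin{proof}
The pair $(T_t-t,\theta_{T_t}X)$ is the same function of $\theta_tX$ as
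$(T,\theta_TX)$ is of $X$. By stationarity the two pairs have the same law.
Hence, for every measurable set $C$ of paths,
\begin{align*}
\pr(\theta_TX\in C)
&=\int_\RR\pr(\theta_TX\in C,\ 0<t+T<1)\,dt
&&\text{(Fubini)}\\
&=\int_\RR\pr(\theta_{T_t}X\in C,\ 0<T_t<1)\,dt
&&\text{(stationarity)}\\
&=\ex\int_0^1\indic_{\{\theta_uX\in C\}}\,du
&&\text{(Fubini, Lemma \ref{sort})}\\
&=\pr(X\in C).
\end{align*}
In particular $X_T>0$ a.s. Since $T\in[g_0,d_0]$, this gives $g_T=g_0$ and
$d_T=d_0$. Now (\ref{path}) follows from $T=g_0+I^{(+)}_0$ and
$I^{(+)}_0+I^{(-)}_0=d_0-g_0$.

The right-hand side of (\ref{path}) is the pair $(-g_0,d_0)$ of the path
$\theta_TX$, which has the law of $X$. This proves (\ref{result}) for $t=0$,
and by stationarity for all $t$. The two formulae follow from Proposition
\ref{law}.
\end{proof}

\section{Remarks on null recurrence and on bridges}\label{remarks}

The same argument gives two further results of \cite{ks04}.

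\begin{rema}
If the diffusion is null recurrent, give $X_0$ the infinite measure $m$.
Then $X$ is governed by a $\sigma$-finite shift-invariant measure. Fubini's
theorem was applied above to non-negative functions only, so the proofs of
Lemma \ref{sort}, of $\theta_TX\rr X$ and of (\ref{result}) are unchanged.
So is the proof of (\ref{lap}), with the factor $1/M$ omitted.
\end{rema}

\begin{rema}
Let $e$ be the excursion bridge of length $l$ of the diffusion, and let $U$
be uniform on $(0,l)$ and independent of $e$. For $0<s<t<l$ the pair
$(e_s,e_t)$ has a density with respect to $m\otimes m$ (see
\cite[Sections 2.1 and 3]{svy07}). Hence the proof of Lemma \ref{sort}
applies to $e$ with $J=(0,l)$. By (\ref{rank}), the time which $e$ spends
above $e_U$ is uniform on $(0,l)$, even conditionally on $e$. The same
holds for the time spent below $e_U$, since the two times add up to $l$.
\end{rema}

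\section{An example}\label{example}

\begin{exa}[Reflecting Brownian motion with drift $-\mu<0$]
Here $m(dx)=2e^{-2\mu x}dx$, $S(x)=(e^{2\mu x}-1)/(2\mu)$ and $M=1/\mu$.
Further, $1/G_\alpha(0,0)=\sqrt{2\alpha+\mu^2}-\mu$ and
$$
\widehat p(v;x,y)=\frac1{\sqrt{2\pi v}}
\exp\Big(\mu(x+y)-\frac{\mu^2v}2-\frac{x^2+y^2}{2v}\Big)\sinh\frac{xy}v .
$$
By Theorem \ref{main}, the process seen from the time $g_0+I^{(+)}_0$ is
again a stationary reflecting Brownian motion with drift $-\mu$. The Laplace
transform and the density of $(I^{(+)}_t,I^{(-)}_t)$ are
$$
\frac{2\mu}{\sqrt{2\alpha+\mu^2}+\sqrt{2\beta+\mu^2}}
\qquad\text{and}\qquad
\frac{\mu\,e^{-\mu^2(r+s)/2}}{\sqrt{2\pi(r+s)^3}},
$$
in agreement with \cite[Example 5.1]{ks04}.
\end{exa}

\end{document}
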